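\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\Lie}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\title{Smooth initial data for rotating stationary space-times near space-like infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how smooth the conformal metric of a slice of a stationary, asymptotically flat vacuum space-time of non-zero mass can be at the point at infinity. The known answer, due to Dain, is $C^{2,\alpha}$, and other foliations were not expected to do better. We prove that if the angular momentum is non-zero and the space-time is axially or reflection symmetric, then there are asymptotically flat slices whose conformal metric is $C^\infty$. In particular, the Kerr space-time has such slices.

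Without any symmetry, we show that Dain's slices are of class $C^{2k+2,1}$ and cannot be made $C^{2k+3}$, where $k\geq1$ is the rank of the first non-zero angular momentum multipole. The smooth slices differ from Dain's by a logarithmic height function. Within a natural class of slices, we prove that neither the logarithm nor the hypotheses on the space-time can be dropped.
\end{abstract}

\section{Introduction}

Much of the analysis of space-like infinity starts from a Cauchy slice whose metric, after a conformal rescaling, extends smoothly to a point $i$ at infinity \cite{Friedrich98,DF}. For a stationary vacuum space-time of non-zero mass, the rescaled metric on the space of Killing orbits is even analytic at $i$ \cite{BS}. The metric of a slice is a different object. Dain \cite{Dain} constructed a foliation in which it has the form $h^1_{ij}+r^3h^2_{ij}$, with $h^1,h^2$ analytic and $r$ the distance to $i$. He concluded that the slices have a $C^{2,\alpha}$ compactification, and he regarded an improvement by a change of foliation as very unlikely. Later work has used this regularity \cite{AVK}, and it has motivated the study of data with non-smooth conformal metrics \cite{VK05}. What is the true regularity of these slices? And does rotation really force a loss of smoothness?

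The first question is answered by theorem \ref{thm:sharp}. Dain's slices are always $C^{4,1}$, and their exact regularity is fixed by the first non-zero angular momentum multipole. The answer to the second question is no. Theorem \ref{thm:main}, our main result, gives slices with a $C^\infty$ compactification in every axially or reflection symmetric space-time with non-zero angular momentum. Their extrinsic curvature has the usual fall-off, and it satisfies the smooth version of the condition $r^8\psi_{ij}\psi^{ij}\in E^\omega$ which Dain proved for his slices. For Kerr we obtain two-ended initial data conformal to a smooth metric on $\Sp^3$. Theorem \ref{thm:no} gives converse statements, for a class of slices which contains both the new ones and Dain's.

The closest earlier work after \cite{Dain} concerns the stronger requirement of conformal flatness. Obstructions to it were found in \cite{GP,VK04,DH,DLMO} by expanding the Cotton tensor, in \cite{VK04} for general stationary space-times. Those results are compatible with ours, because a smooth Cotton tensor need not vanish. The Cotton tensor is also known to govern the regularity of compactifications \cite{Herzlich,Avalos}, and we use it in the non-existence proofs. We borrow two further tools: bounds on the spherical harmonics which occur at each order of an expansion, as in \cite{Friedrich98,DF}, and the harmonic decomposition of metric perturbations of \cite{RW}.

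\section{Slices of stationary space-times near space-like infinity}

We work in the setting of \cite{Dain}. The vacuum metric is
\begin{equation}
\tilde g=\lambda(dt+\beta)^2-\lambda^{-1}\tilde\gamma ,
\end{equation}
where $\lambda$, the one-form $\beta$ and the Riemannian metric $\tilde\gamma$ live on the space of Killing orbits. Products of one-forms are symmetric products. The twist $\omega$ and Hansen's potentials \cite{Hansen} are given by
\begin{equation}\label{eq:twist}
d\omega=-\lambda^2\,\tilde*\,d\beta,\qquad
\tilde\phi_M=\frac{\lambda^2+\omega^2-1}{4\lambda},\qquad
\tilde\phi_S=\frac{\omega}{2\lambda}.
\end{equation}
Throughout, the space-time is asymptotically flat in the sense of \cite{BS,Dain}, its mass $m$ is not zero, and its angular momentum monopole vanishes. Unless we say otherwise, we work in a small neighborhood of $i$. We take the following facts from \cite{BS} and from section 2 of \cite{Dain}.

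\begin{theorem}[Beig--Simon, Dain]\label{thm:known}
There is a conformal factor $\Omega$ with the following properties, where $x^i$ are normal coordinates of $\gamma=\Omega^2\tilde\gamma$ centered at $i$ and $r=|x|$.
\begin{itemize}
\item[(i)] $\gamma$, $\phi_M=\Omega^{-1/2}\tilde\phi_M$ and $\phi_S=\Omega^{-1/2}\tilde\phi_S$ are analytic. Moreover $\phi_M(i)\neq0$, $\phi_S(i)=0$ and $\phi_M\Delta_\gamma\phi_S=\phi_S\Delta_\gamma\phi_M$.
\item[(ii)] $\Omega=r^2f_\Omega$ and $\lambda=\lambda_1+r\lambda_2$, with $f_\Omega,\lambda_1,\lambda_2$ analytic, $f_\Omega(i)=1$ and $\lambda=1-2mr+O(r^2)$.
\item[(iii)] The time $t$ can be chosen so that $x^i\beta_i=0$ and $\beta_i=\beta^1_i+\beta^2_i/r$, with $\beta^1_i,\beta^2_i$ analytic and zero at $i$.
\end{itemize}
\end{theorem}

We fix this $t$. Its level sets are Dain's slices. If $\phi_S\equiv0$, the space-time is static and these slices are conformal to the analytic metric $\gamma$. Otherwise, by (i), the leading Taylor term of $\phi_S$ is harmonic:
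\begin{equation}
\phi_S=r^kY+O(r^{k+1}),
\end{equation}
where $Y\neq0$ is a spherical harmonic of degree $k\geq1$. It represents the first non-zero angular momentum multipole. The angular momentum $J$ is non-zero exactly when $k=1$. In that case we choose the axes so that $Y=Jz$, where $z=x^3/r$, and we write $\varphi$ for the azimuthal angle.

\begin{definition}
Let $E^\infty=\{f_1+rf_2: f_1,f_2\text{ smooth near }i\}$. A slice $t=F(x)$ is \emph{admissible} if
\begin{equation}\label{eq:F}
F=c\log r+f,\qquad c\in\mathbb R,\quad f\in E^\infty .
\end{equation}
A metric defined for small $r>0$ has a \emph{$C^n$ compactification} if some $C^1$ conformal diffeomorphism maps a neighborhood of $r=0$ onto a punctured ball, sending $r=0$ to the center, and the metric on the ball is Riemannian and of class $C^n$, center included.
\end{definition}

The definition allows any chart and any conformal factor. The case $c=0$ of \eqref{eq:F} contains the changes of slicing considered in \cite{Dain}.

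Put $s=\log r$ and regard the punctured ball as a half cylinder with metric $\hat\delta=r^{-2}\delta=ds^2+q$, where $q$ is the round metric of $\Sp^2$. The metric induced on the slice \eqref{eq:F} is $\tilde h=\lambda^{-1}\tilde\gamma-\lambda\alpha^2$, with $\alpha=\beta+c\,ds+df$. It is conformal to
\begin{equation}\label{eq:hhat}
\hat h=\lambda\Omega^2r^{-2}\,\tilde h=\hat\gamma-r^2w\,\alpha^2,
\qquad \hat\gamma=r^{-2}\gamma,\quad w=\lambda^2f_\Omega^2 .
\end{equation}
In particular, the slice is space-like for small $r$. For $F=0$, the metric $r^2\hat h$ is Dain's conformal metric.

We need to keep track of the angular dependence of $\hat h$. A \emph{term of order $n$} is a tensor field $r^nT_n$ on the cylinder, with $T_n$ smooth and invariant under translations in $s$. It is \emph{even} if the antipodal map of $\Sp^2$ multiplies it by $(-1)^n$, and \emph{odd} if it multiplies it by $(-1)^{n+1}$. Under rotations, $T_n$ splits into components of \emph{spin} $\ell=0,1,\dots$, which transform like the spherical harmonics of degree $\ell$. Estimates $O(r^n)$ on the cylinder refer to $\hat\delta$ and include all covariant derivatives.

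\begin{definition}
For $j\geq0$, let $\F_j$ be the space of tensor fields with an asymptotic expansion $T\sim\sum_{n\geq j}r^nT_n$ in which $T_n$ contains only spins $\ell\leq n-j$. We write $T^\ev$ and $T^\od$ for the even and the odd part of the expansion.
\end{definition}

The following rules will be used constantly.
\begin{itemize}
\item[(a)] Tensor products, contractions and Lie derivatives add orders and multiply parities. By the Clebsch--Gordan rule they map $\F_j\times\F_{j'}$ to $\F_{j+j'}$. The operator $d$ preserves $\F_j$ and parity. Inverses of metrics in $\F_0$ with leading term $\hat\delta$, and analytic functions of scalars in $\F_0$, belong to $\F_0$.
\item[(b)] A scalar term of order $n$ and spin $\ell\leq n$ is a polynomial in $x$ if it is even, and $r$ times a polynomial if it is odd. By Borel's lemma, the scalars in $\F_0$ are exactly the functions in $E^\infty$. Their odd parts lie in $\F_1$. Also $r\in\F_1$, and $ds\in\F_0$ is even.
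\item[(c)] If $V\in\F_2$ is a vector field, its time-one flow $\exp V$ is defined for small $r$. By Taylor's formula, $(\exp V)^*T\sim\sum_p\Lie_V^pT/p!$. Hence for $V,u\in\F_j$, $j\geq2$, and $T\in\F_0$ we have $e^u(\exp V)^*T-T\in\F_j$.
\end{itemize}
We write $\star$ for the Hodge operator of $q$ on one-forms. It reverses parity.

\begin{lemma}\label{lem:back}
The fields $\hat\gamma$, $w$, $\beta$ belong to $\F_0$, and $\beta^\ev\in\F_1$. The metric $\hat\gamma$ is even and $\hat\gamma=\hat\delta+O(r^2)$. Moreover $w^\ev=1+O(r)$, $w^\od=-4mr+O(r^2)$ and, for a suitable orientation of $\Sp^2$,
\begin{equation}\label{eq:beta}
\beta^\od=\frac2k\,r^k\star dY+O(r^{k+1}),\qquad
\beta^\ev=\frac{4m}{k+1}\,r^{k+1}\star dY+O(r^{k+2}).
\end{equation}
In particular $\hat h-\hat\gamma\in\F_2$ for every admissible slice.
\end{lemma}

\begin{proof}
The Taylor term of degree $n\geq1$ of $\gamma_{ij}$ gives an even term of order $n$ of $\hat\gamma$, and it vanishes for $n=1$. Symmetric tensors whose components are homogeneous polynomials of degree $n$ have spin at most $n+2$. The spins $n+2$ and $n+1$ occur once each, as $\partial_i\partial_jH_{n+2}$ and $\partial_{(i}(x\times\partial H_{n+1})_{j)}$, with $H_\ell$ a harmonic polynomial of degree $\ell$. Contraction with $x^i$ gives $(n+1)\partial_jH_{n+2}$ and $\frac n2(x\times\partial H_{n+1})_j$, which are not zero. In normal coordinates $x^i(\gamma_{ij}-\delta_{ij})=0$, and this condition is rotation invariant. So both spins are absent, and $\hat\gamma\in\F_0$. The same condition gives $\hat\gamma=ds^2+q_s$, with $q_s$ a family of metrics on $\Sp^2$.

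The claims on $w$ follow from theorem \ref{thm:known}. Put $A=f_\Omega^{-1/2}\lambda^{-1}\in E^\infty$, so that $A^\ev=1+O(r)$ and $A^\od=2mr+O(r^2)$. Since $\omega=2\lambda\tilde\phi_S$, equation \eqref{eq:twist} becomes
\[
d\beta=-2r\,\hat*\left(\frac Ar\,d\phi_S-\phi_S\,d\frac Ar\right),
\]
with $\hat*$ the Hodge operator of $\hat\gamma$. Contract with $\partial_s$ and use $\beta(\partial_s)=0$. With the right orientation this gives
\begin{equation}\label{eq:dsbeta}
\partial_s\beta=2\star_s\left(A\,\bar d\phi_S-\phi_S\,\bar dA\right),
\end{equation}
where $\bar d$ is the differential along $\Sp^2$ and $\star_s$ is the Hodge operator of $q_s$. The latter is $\star$ composed with an even endomorphism $1+O(r^2)$ in $\F_0$. We integrate \eqref{eq:dsbeta} from $s=-\infty$, where $\beta$ vanishes. This divides the term of order $n$ by $n$. The part $A^\ev$ produces $\beta^\od$, and $A^\od\in\F_1$ produces $\beta^\ev$. Their leading terms are those in \eqref{eq:beta}. The last claim follows from \eqref{eq:hhat} and $r^2\in\F_2$.
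\end{proof}

The next lemma shows that only the odd terms can spoil smoothness.

\begin{lemma}\label{lem:smooth}
Let $G-\hat\gamma\in\F_2$. If $G^\od=O(r^n)$, then $r^2G$ extends to $x=0$ as a $C^{n-1,1}$ metric. If $G$ has no odd terms, the extension is $C^\infty$.
\end{lemma}

\begin{proof}
The Cartesian components of $r^2G-\gamma$ are $(G-\hat\gamma)(r\partial_i,r\partial_j)$. The fields $r\partial_i$ have order zero and spin one, and they change sign under the antipodal map. So a term of order $p$ of $G-\hat\gamma$ contributes functions of order $p$ and spin at most $(p-2)+2=p$, with the same parity as the term. By (b), the even terms contribute polynomials. Thus $r^2G$ is a polynomial plus a remainder whose Cartesian derivatives of order $l$ are $O(r^{n-l})$. Both claims follow.
\end{proof}

Some odd terms can be removed by changing the chart and the conformal factor. To decide which ones, write a symmetric term of order $n$ as
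\[
T=r^n\left(a\,ds^2+2\,ds\,b+\tau+v\,q\right),
\]
where $a,v$ are functions, $b$ is a one-form and $\tau$ is a trace free symmetric tensor, all on $\Sp^2$. Let $\D\xi$ be the trace free part of $\nabla_{(A}\xi_{B)}$. There are unique potentials $b_\pm$, with spins $\ell\geq1$, and $\tau_\pm$, with spins $\ell\geq2$, such that
\[
b=db_++\star db_-,\qquad \tau=\D(d\tau_++\star d\tau_-).
\]
Let $\Delta$ be the Laplacian of $q$ and $\Pi$ the projection onto spins $\ell\geq2$. Define
\begin{equation}\label{eq:I}
\begin{split}
I_+(T)&=\Pi\left(a-v-2nb_++(n^2+\tfrac12\Delta)\tau_+\right),\\
I_-(T)&=\Pi\left(b_--\tfrac n2\tau_-\right).
\end{split}
\end{equation}
Under $O(3)$, $I_+$ transforms as a scalar and $I_-$ as a pseudo-scalar.

\begin{lemma}\label{lem:gauge}
Let $n\geq2$. Then $I_+(T)=I_-(T)=0$ if and only if $T=\Lie_V\hat\delta+u\hat\delta$ for terms $V,u$ of order $n$. These can be chosen to depend linearly and $O(3)$-equivariantly on $T$.
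\end{lemma}

\begin{proof}
Let $V=r^n(\eta\,\partial_s+\xi)$ with $\xi=d\xi_++\star d\xi_-$. For $\Lie_V\hat\delta+u\hat\delta$ one finds
\begin{equation}\label{eq:gauge}
a-v=2n\eta-\Delta\xi_+,\qquad b_+=\eta+n\xi_+,\qquad b_-=n\xi_-,\qquad\tau_\pm=2\xi_\pm,
\end{equation}
where the equations for $b_\pm$ concern $\ell\geq1$ and those for $\tau_\pm$ concern $\ell\geq2$. Substitution in \eqref{eq:I} gives $I_\pm=0$.

Conversely, we solve \eqref{eq:gauge} for given $T$. For $\ell\geq2$ the equations for $\tau_\pm$ and $b_+$ determine $\xi_\pm$ and $\eta$, and the other two are then equivalent to $I_\pm=0$. For $\ell=1$ the third equation gives $\xi_-$, and the first two form a system for $(\eta,\xi_+)$ with determinant $2n^2-2\neq0$. For $\ell=0$ the first equation gives $\eta$. Finally $u$ is fixed by the trace.
\end{proof}

We shall need these invariants for a few products. Put $\zeta=\star dz$. This one-form is dual to the Killing field $\pm\partial_\varphi$ of $\Sp^2$. The derivative $\partial_z$ is taken at fixed $\varphi$.

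\begin{lemma}\label{lem:calc}
Let $g$ be a smooth function on $\Sp^2$ and $p\geq1$.
\begin{itemize}
\item[(i)] Every term $r^l\,ds\,d(r^pg)$ has $I_-=0$. Moreover $I_+\big(2r^2ds\,d(r^pg)\big)=-4\Pi g$.
\item[(ii)] $\Delta I_-\big(2r^3\zeta\,d(r^pg)\big)=-3\,\Pi\,\partial_z\big((1-z^2)g\big)$.
\item[(iii)] Let $Y$ and $g$ be non-zero spherical harmonics of degrees $k\geq1$ and $p$. Then $I_-\big(2r^{k+2}(\star dY)\,d(r^pg)\big)$ has a non-zero component of spin $k+p$, and $I_+\big(r^{2k+3}(\star dY)^2\big)$ has a non-zero component of spin $2k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $2r^l\,ds\,d(r^pg)$ we have $a=2pg$, $b=dg$, $\tau=0$ and $v=0$. So $I_-=0$ and $I_+=(2p-2n)\Pi g$, with $n=p+l$.

(ii) Here $n=p+3$ and $b=pg\zeta$. Since $\zeta$ is a Killing form, $\tau=2\D(g\zeta)$. Write $g\zeta=dy_++\star dy_-$. Then $I_-=(p-n)\Pi y_-=-3\Pi y_-$, and $\Delta y_-=\operatorname{div}(g\,dz)=\partial_z((1-z^2)g)$.

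(iii) The spin $k+p$ occurs once in the product of the spins $k$ and $p$. Hence the spin $k+p$ component of any equivariant bilinear scalar expression in $Y$ and $g$ is a constant times that of $Yg$. The latter is not zero, because the irreducible polynomial $|x|^2$ divides no non-zero harmonic polynomial. We can compute the constant on zonal harmonics $Y=z^k+\dots$ and $g=z^p+\dots$, as the coefficient of $z^{k+p}$.

For a function $y(z)$ we have $\D(\star dy)=y''\,\zeta\,dz$, and $\D(dy)$ is the trace free part of $y''dz^2$. For the first term, $n=k+p+2$, $b_-'=pgY'$ and $\tau_-''=2Y'g'$, up to spins $\ell\leq1$ in the potentials. The constant is
\[
\frac{kp}{k+p}\left(1-\frac{n}{k+p-1}\right)=-\frac{3kp}{(k+p)(k+p-1)}\neq0 .
\]
For the second term, $n=2k+3$, $a=0$, $b=0$, $v=\frac12(1-z^2)Y'^2$ and $\tau_+''=-Y'^2$. The constant is
\[
\frac{k^2}{2}-\frac{k\,\big(n^2-k(2k+1)\big)}{2(2k-1)}=\frac{k\,(4k^2-n^2)}{2(2k-1)}\neq0 .\qedhere
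\]
\end{proof}

The invariants obstruct smoothness in every chart. To prove this we use the regularity theorem for conformal maps, in the form given in \cite{LS}: a $1$-quasiconformal map of class $W^{1,3}_{\rm loc}$ between three-manifolds with $C^\rho$ metrics, $\rho>1$ not an integer, is a conformal diffeomorphism of class $C^{\rho+1}$.

\begin{lemma}\label{lem:obs}
Let $G-\hat\gamma\in\F_2$, $n\geq4$ and $j\geq2$. Assume that the odd terms of $G$ of order at most $n-2$ lie in $\F_j$, and let $T$ be the odd term of order $n$. If $G$ has a $C^n$ compactification, then $I_\pm(T)$ contain no spin larger than $n-j$. If in addition $G^\od=O(r^n)$, then $I_\pm(T)=0$.
\end{lemma}

\begin{proof}
Assume first that $G^\od=O(r^n)$. Then $h=r^2G$ is $C^{n-1,1}$ by lemma \ref{lem:smooth}. Let $\Phi$ be the conformal map to the ball with the $C^n$ metric $\bar h$. It extends to a homeomorphism at $x=0$. The function $|d\Phi|^3$ is comparable to the Jacobian, which is integrable near $0$. Hence $\Phi\in W^{1,3}$ near $0$, and the theorem just quoted shows that $\Phi$ is a diffeomorphism of class $C^{n+1/2}$ there. The Cotton tensor $C_{ijk}$ is conformally invariant, so $C[h]=\Phi^*C[\bar h]$ is of class $C^{n-3}$ at $0$.

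In Cartesian components, $h=h^0+U+O(r^{n+1})$, where $h^0=\delta+O(r^2)$ is a polynomial and $U=r^2T$ is homogeneous of degree $n$. With $C'$ the linearization of $C$ at $\delta$,
\[
C[h]-C[h^0]=C'(U)+O(r^{n-2}).
\]
By Taylor's theorem, $C'(U)$ is a homogeneous polynomial of degree $n-3$. But $U_{ij}(-x)=(-1)^{n+1}U_{ij}(x)$ and $C'$ has constant coefficients and order three, so $C'(U)$ has the opposite parity. Therefore $C'(U)=0$.

This says that the linearized Schouten tensor $P$ of $U$ satisfies $\partial_{[i}P_{j]k}=0$. By homogeneity $P_{ij}=\partial_i\partial_jy$, with $y=x^ix^jP_{ij}/(n(n-1))$. Then $U+2y\delta$ has vanishing linearized curvature. By Saint-Venant's theorem it equals $\Lie_V\delta$, and radial integration gives a $V$ which is homogeneous of degree $n+1$. Lemma \ref{lem:gauge} now yields $I_\pm(T)=0$.

In the general case we remove the odd terms of orders $p=3,\dots,n-1$ one after the other. There are none of lower order, since $G-\hat\gamma\in\F_2$. At each stage the invariants of the lowest odd term vanish: for $p=3$ because its spin is at most one, and for $p\geq4$ by the first part. So this term is $\Lie_V\hat\delta+u\hat\delta$, with $V,u\in\F_2$ of order $p$, and we replace $G$ by $e^{-u}(\exp(-V))^*G$. If $p\leq n-2$, then $V,u\in\F_j$, and $G$ changes by an element of $\F_j$. If $p=n-1$, the term of order $n$ does not change, because $G=\hat\delta+O(r^2)$. In the end $T$ has changed only by an element of $\F_j$, and the first part applies.
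\end{proof}

We can now determine the regularity of Dain's slices.

\begin{theorem}\label{thm:sharp}
Assume that the space-time is not static. The conformal metric $\gamma-\Omega^2\lambda^2\beta^2$ of the slice $t=0$ is of class $C^{2k+2,1}$ at $i$, and in particular of class $C^{4,1}$. The slice has no $C^{2k+3}$ compactification.
\end{theorem}

\begin{proof}
For $F=0$, equation \eqref{eq:hhat} and lemma \ref{lem:back} give
\begin{equation}\label{eq:odd0}
\begin{split}
\hat h^\od&=-r^2\left(w^\od(\beta^\od)^2+2w^\ev\beta^\od\beta^\ev+w^\od(\beta^\ev)^2\right)\\
&=\frac{16m}{k^2(k+1)}\,r^{2k+3}(\star dY)^2+O(r^{2k+4}).
\end{split}
\end{equation}
The first claim follows from lemma \ref{lem:smooth}. The second follows from $m\neq0$ and lemmas \ref{lem:calc}(iii) and \ref{lem:obs}.
\end{proof}

We turn to the construction of smooth slices. Call the space-time \emph{axially symmetric}, respectively \emph{reflection symmetric}, if $\gamma,\Omega,\lambda,\beta$ are invariant under the rotations of the $x^i$ about an axis, respectively under the reflection in a plane. If $J\neq0$, then by \eqref{eq:beta} the axis is the $x^3$-axis and the plane is $x^3=0$. The symmetry will enter only through the hypothesis of the following lemma.

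\begin{lemma}\label{lem:merid}
Let $P$ be a sum of spherical harmonics of degrees $l,l-2,\dots$, and assume that
\begin{equation}\label{eq:merid}
\int_{-1}^1P(z,\varphi)\,dz=0\quad\text{for all }\varphi .
\end{equation}
Then $\partial_z((1-z^2)g)=P$ has a unique smooth solution $g$ on $\Sp^2$. It is a sum of spherical harmonics of degrees $l-1,l-3,\dots$.
\end{lemma}

\begin{proof}
Uniqueness is clear. The functions of spin at most $l$ and azimuthal number $\mu$ are $e^{\mathrm i\mu\varphi}(1-z^2)^{|\mu|/2}R(z)$, with $R$ a polynomial of degree at most $D=l-|\mu|$. On such functions our operator acts by
\[
R\mapsto(1-z^2)R'-(|\mu|+2)\,zR ,
\]
which raises the degree by exactly one. So it maps the polynomials of degree at most $D-1$ onto a hyperplane in those of degree at most $D$. The image satisfies \eqref{eq:merid}, which is a non-trivial linear condition, so the hyperplane is the one defined by \eqref{eq:merid}. This gives a solution of spin at most $l-1$. By uniqueness, its sign under the antipodal map is opposite to that of $P$.
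\end{proof}

\begin{theorem}\label{thm:main}
Assume that $J\neq0$ and that the space-time is axially symmetric or reflection symmetric. For every $c\neq0$ there is an $f\in E^\infty$, with the same symmetry, such that the slice $t=c\log r+f$ has a $C^\infty$ compactification.

More precisely, in a suitable chart $x^i$ its metric is $\tilde h=\Theta^{-2}h$, where $h$ is smooth, $h_{ij}(i)=\delta_{ij}$, and $\Theta/r^2\in E^\infty$ equals $1$ at $i$. Its extrinsic curvature $\tilde\chi$ and the tensor $\psi=\Theta^{-1}\tilde\chi$ satisfy
\begin{equation}\label{eq:psi}
r^8\psi_{ij}\psi^{ij}\in E^\infty,\qquad r^{-2}\operatorname{tr}_{\tilde h}\tilde\chi\in E^\infty ,
\end{equation}
where the indices of $\psi$ are raised with $h$. Here $r$ may be taken to be either $|x|$ or the $h$-distance to $i$.
\end{theorem}

\begin{proof}
We look for $f\in\F_0$, a vector field $V\in\F_2$ and a function $u\in\F_2$, with $V,u=O(r^3)$, such that
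\[
G=e^u(\exp V)^*\hat h
\]
has no odd terms. For any such $f,V,u$ we have $G-\hat\gamma\in\F_2$, by lemma \ref{lem:back} and (c). We construct their expansions by induction, keeping all terms invariant under the symmetry.

Start with $f=0$. The odd term of order three of $\hat h$ has spin at most one. By lemma \ref{lem:gauge} it is cancelled by a choice of $V$ and $u$ of order three.

Now let $n\geq4$, and suppose that we have finite sums $f,V,u$ for which $G^\od=O(r^n)$. Let $T$ be the odd term of order $n$. Its spins are at most $n-2$. We add to $f$ the function
\[
f_*=r^{n-3}g_1+r^{n-2}g_2,
\]
where $g_1$ and $g_2$ are sums of spherical harmonics of degrees $n-3,n-5,\dots$. Both summands lie in $\F_0$. The first is even and the second is odd. The metric $\hat h$ changes by
\begin{equation}\label{eq:change}
-2r^2w\,\alpha\,df_*-r^2w\,(df_*)^2 .
\end{equation}
This is $O(r^{n-1})$, and $V,u=O(r^3)$. Hence $G$ changes by \eqref{eq:change} up to $O(r^{n+2})$.

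An odd scalar term of order one in $\F_0$ is a multiple of $r$. So lemma \ref{lem:back} gives
\[
(w\alpha)^\ev=c\,ds+O(r),\qquad (w\alpha)^\od=r\,(\nu\,ds+2J\zeta)+O(r^2),
\]
for some constant $\nu$. The odd part of the quadratic term in \eqref{eq:change} is $O(r^{2n-3})$, and $2n-3>n$. Therefore $G^\od$ is still $O(r^n)$, and its term of order $n$ becomes
\begin{equation}\label{eq:Tnew}
T_*=T-2r^3(\nu\,ds+2J\zeta)\,d(r^{n-3}g_1)-2c\,r^2ds\,d(r^{n-2}g_2).
\end{equation}

We first choose $g_1$. By lemma \ref{lem:calc}(i) and (ii), $I_-(T_*)=0$ holds if
\begin{equation}\label{eq:g1}
\partial_z\big((1-z^2)g_1\big)=P,\qquad P=-\frac{1}{6J}\,\Delta I_-(T).
\end{equation}
Since $T$ is odd and $I_-$ is a pseudo-scalar, $P$ is a sum of spherical harmonics of degrees $n-2,n-4,\dots$, all at least two. In the axially symmetric case, $P$ is independent of $\varphi$ and has zero mean. In the reflection symmetric case, $T$ is invariant under $z\mapsto-z$, so $P$ is an odd function of $z$. In both cases \eqref{eq:merid} holds. Lemma \ref{lem:merid} gives a solution $g_1$ of the required form, and by uniqueness it is invariant under the symmetry.

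We next choose $g_2$. Let $T'$ be the right side of \eqref{eq:Tnew} without the last summand. It is an odd term in $\F_2$, so the scalar $I_+(T')$ is a sum of spherical harmonics of degrees $n-3,n-5,\dots$. By lemma \ref{lem:calc}(i), the choice $g_2=-I_+(T')/(4c)$ gives $I_+(T_*)=0$ and leaves $I_-(T_*)$ unchanged.

By lemma \ref{lem:gauge}, $T_*=\Lie_{V_*}\hat\delta+u_*\hat\delta$ with invariant terms $V_*,u_*\in\F_2$ of order $n$. Replacing $V,u$ by $V-V_*$, $u-u_*$ changes $G$ by $-T_*+O(r^{n+1})$. Now $G^\od=O(r^{n+1})$, which completes the induction.

Step $n$ alters only terms of order at least $n-3$, so we obtain formal series for $f,V,u$. By Borel's lemma they are the expansions of actual fields, which we can average over the symmetry group. Each term of $G$ depends on finitely many terms of these series. Hence $G$ has no odd terms, and $h=r^2G$ is smooth by lemma \ref{lem:smooth}.

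We use the chart obtained by composing with $\exp V$. Pull-back by $\exp V$ preserves $\F_0$ and multiplies $r$ by a function $1+O(r^3)$ in $E^\infty$. The claim on $\Theta$ therefore follows from \eqref{eq:hhat}.

For the extrinsic curvature we use the foliation $t-F=\text{const}$. Its metric $\tilde h\in r^{-2}\F_0$ is independent of time. Its shift vector and its lapse are
\[
X=-\lambda\,\tilde h^{-1}\alpha\in r^2\F_0,\qquad
N=\big(\lambda+\lambda^2|\alpha|^2_{\tilde h}\big)^{1/2}\in E^\infty,\qquad N(i)=1 .
\]
Thus, up to the sign convention, $\tilde\chi=\Lie_X\tilde h/(2N)\in\F_0$. It follows that $\operatorname{tr}_{\tilde h}\tilde\chi\in r^2E^\infty$ and $|\tilde\chi|^2_{\tilde h}\in r^4E^\infty$. Since $\psi_{ij}\psi^{ij}=\Theta^{-6}|\tilde\chi|_{\tilde h}^2$, we obtain \eqref{eq:psi}.

Finally, write the $h$-distance to $i$ as $re^y$. Its square is smooth, so $y$ has an expansion $\sum_{n\geq1}r^ny_n$. The eikonal equation reads $e^{2y}|ds+dy|^2_G=1$. It expresses $(2n+2)y_n$ through $G$ and the lower order terms of $y$. By induction, $y$ is even and lies in $\F_0$, so it is smooth. The two radial functions thus differ by a smooth positive factor, and they define the same space $E^\infty$.
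\end{proof}

The formulas in the proof also give $\tilde\chi=\pm c\,(ds^2-q)+O(r)$. In the physical coordinates $\tilde x^i=x^i/r^2$ we therefore have the usual fall-off $\tilde h_{ij}-\delta_{ij}=O(|\tilde x|^{-1})$ and $\tilde\chi_{ij}=O(|\tilde x|^{-2})$. The mean curvature is $\mp c\,|\tilde x|^{-2}$ to leading order.

\begin{corollary}
Consider the Kerr space-time with $0<|a|<m$. Its Boyer--Lindquist slices have a $C^{4,1}$ compactification but no $C^5$ compactification. There is, however, a two-ended space-like slice through the bifurcation sphere whose metric is conformal to a smooth metric on $\Sp^3$ with two points removed.
\end{corollary}

\begin{proof}
In Boyer--Lindquist coordinates $\beta$ is a multiple of $d\varphi$. The reflections in the meridian planes are isometries of $\gamma$, so the geodesics from $i$ stay in these planes and $x^i\beta_i=0$. As \eqref{eq:dsbeta} determines $\beta$, these are Dain's slices, and theorem \ref{thm:sharp} applies with $k=1$.

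Take $F$ from theorem \ref{thm:main}, and a smooth function $\kappa$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In each end of the Boyer--Lindquist slice through the bifurcation sphere, replace $t=0$ by $t=\kappa(r/\epsilon)(F-c\log\epsilon)$. The corresponding form $\alpha$ is bounded with respect to $\hat\delta$, uniformly in $\epsilon$. By \eqref{eq:hhat} the new slice is space-like for small $\epsilon$. Near each infinity it is a time translate of the slice $t=F$, so both ends compactify smoothly.
\end{proof}

It remains to see how far the hypotheses of theorem \ref{thm:main} are needed. When $J\neq0$, put
\[
Q=(\partial_1+\mathrm i\,\partial_2)^2\phi_S(i).
\]
This is the part of the angular momentum quadrupole with azimuthal number two about the axis of $J$. It vanishes under either of our symmetries.

\begin{theorem}\label{thm:no}
Assume that the space-time is not static, and consider any admissible slice $t=c\log r+f$.
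\begin{itemize}
\item[(i)] If $c=0$, the slice has no $C^{3k+2}$ compactification.
\item[(ii)] If $c\neq0$ and $k\geq2$, it has no $C^{k+2}$ compactification.
\item[(iii)] If $c\neq0$, $k=1$ and $Q\neq0$, it has no $C^4$ compactification.
\end{itemize}
\end{theorem}

\begin{proof}
Since $w^\od$, $df^\od$ and $\beta^\ev$ lie in $\F_1$, equation \eqref{eq:hhat} gives
\begin{equation}\label{eq:mod3}
\hat h^\od\equiv-2r^2w^\ev\beta^\od\,(c\,ds+df^\ev)\pmod{\F_3}.
\end{equation}

(ii) The right side of \eqref{eq:mod3} starts with $-(4c/k)\,r^{k+2}\,ds\star dY$. For this term $I_-=-(2c/k)Y$, which has spin $k$. Apply lemma \ref{lem:obs} with $n=k+2$ and $j=3$.

(iii) Let $H$ be the quadratic Taylor term of $\phi_S$. By \eqref{eq:dsbeta}, the term of order four on the right of \eqref{eq:mod3} is $-2c\,r^2ds\star\bar dH$ plus further contributions. Each of these is bilinear and rotation equivariant in $Y=Jz$ and in the linear part of one of $A^\ev$, $w^\ev$, $f^\ev$. They have azimuthal number at most one in absolute value. So the components of $I_-$ with spin two and azimuthal number $\pm2$ are those of $-cH/r^2$, and they are not zero if $Q\neq0$. Apply lemma \ref{lem:obs} with $n=4$ and $j=3$.

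(i) Let $p\geq1$ be the lowest order at which the term of $f$ has a non-zero component $r^pg$ of spin $p$, with $p=\infty$ if there is none. The terms of $df^\ev$ of order less than $p$ lie in $\F_2$.

Suppose first that $p\leq2k$. By \eqref{eq:mod3}, the odd terms of order less than $n=k+p+2$ lie in $\F_3$. The odd term of order $n$ is $-(4/k)\,r^{k+2}(\star dY)\,d(r^pg)$ modulo $\F_3$. By lemma \ref{lem:calc}(iii), its invariant $I_-$ contains the spin $k+p>n-3$. Lemma \ref{lem:obs} excludes a $C^n$ compactification, and $n\leq3k+2$.

Suppose now that $p>2k$. The metric $\hat h$ differs from that of the slice $t=0$ by $-r^2w\,(2\beta+df)\,df$. Since $2\beta+df=O(r)$, the terms of $f$ of order larger than $2k$ contribute only $O(r^{2k+4})$. Contributions which contain one of the remaining terms of $df^\ev$ lie in $\F_4$. An odd contribution without $df^\ev$ contains $df^\od$ and at least one more factor among $w^\od$, $\beta^\ev$, $df^\od$, so it also lies in $\F_4$. Hence \eqref{eq:odd0} remains true modulo $\F_4$. By lemma \ref{lem:calc}(iii), $I_+$ of the odd term of order $n=2k+3$ contains the spin $2k>n-4$. Lemma \ref{lem:obs} with $j=4$ excludes a $C^{2k+3}$ compactification, and $2k+3\leq3k+2$.
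\end{proof}

\begin{corollary}
An axially or reflection symmetric space-time has an admissible slice with a $C^\infty$ compactification if and only if it is static or $J\neq0$. Without symmetry, there are space-times with $J\neq0$ in which no admissible slice has a $C^5$ compactification. For admissible slices, the general bound $C^{4,1}$ of theorem \ref{thm:sharp} therefore cannot be raised to $C^5$.
\end{corollary}

\begin{proof}
The first claim combines theorem \ref{thm:main} with theorem \ref{thm:no}(i) and (ii). For the second, we use theorem 1.1 of \cite{Acena}. For any $m\neq0$, it provides a stationary vacuum solution for which the symmetric trace free derivatives of $\phi_S$ and of the trace free Ricci tensor of $\gamma$ take prescribed values at $i$, provided that those of order $p$ are bounded by $C^{p+1}p!$ for some $C$. Choose the first two derivatives of $\phi_S$ so that $J\neq0$ and $Q\neq0$, and set the other data to zero. Then theorem \ref{thm:no}(i) and (iii) apply.
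\end{proof}

\section{Final Comments}

At each order, the failure of smoothness is measured by two functions on the sphere, $I_+$ and $I_-$. The slice is described by a single function, but its even and odd parts act independently on these invariants. The odd part couples to the logarithm and cancels $I_+$. The even part couples to the angular momentum and cancels $I_-$. This is why the construction needs both $c\neq0$ and $J\neq0$. Without symmetry, the only step which can fail is the solvability of \eqref{eq:g1}, and theorem \ref{thm:no}(iii) shows that it does fail in general.

The slices of theorem \ref{thm:main} are not maximal, so they lie outside the class constructed in \cite{DF}. By theorem \ref{thm:no}(i) this cannot be avoided among admissible slices. On the other hand, they share with that class a smooth conformal metric, a conformal factor with an expansion in powers of $r$, and the first condition in \eqref{eq:psi}. Thus rotating stationary data, including Kerr, can be treated with smooth conformal metrics once a mean curvature of order $|\tilde x|^{-2}$ is allowed.

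Two questions are left open. We have not shown that the series for $f$ converges, so we do not know whether the compactification can be made analytic. Also, theorem \ref{thm:no} concerns admissible slices only. It says nothing about boosted or supertranslated slices, or about slices with weaker fall-off.

\end{document}
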